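\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[square,numbers,sort&compress]{natbib}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mmid}{\,\Vert\,}
\newcommand{\deq}{\coloneqq}
\newcommand{\FI}{\operatorname{FI}}
\newcommand{\KM}[1]{T_{\mathrm{KM}}^{#1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Stability of the Kim--Milman flow map\\ via synchronous coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chewi, Pooladian, and Zhang that the Kim--Milman flow map is stable in relative Fisher information, with the same constant. The proof applies Gr\"onwall's inequality twice along paths, and it works in every $L^p$.
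\end{abstract}

\section{Introduction}

Reversing the Ornstein--Uhlenbeck (OU) flow $(q_s^\mu)_{s\ge0}$ of a probability measure $\mu$ on $\R^d$ produces a map $\KM{\mu}$ that pushes the standard Gaussian $\gamma$ forward to $\mu$. This is the flow map of Kim and Milman \cite{KM12}, or of the probability flow ODE \cite{Song21}. How far does it move when $\mu$ is replaced by another target $\nu$? Chewi, Pooladian, and Zhang \cite[Theorem 3.1]{CPZ25} showed that if $\nabla^2\log(q_s^\mu/\gamma)\preceq\theta_sI$ for all $s$, then
\begin{align}\label{eq:intro}
\|\KM{\mu}-\KM{\nu}\|_{L^2(\gamma)}\le\Lambda_\infty\sqrt{\FI(\nu\mmid\mu)}\,,\qquad
\Lambda_\infty\deq\int_0^\infty\exp\Bigl(\int_0^s(3\theta_u-1)\dd u\Bigr)\dd s\,,
\end{align}
where $\FI(\nu\mmid\mu)\deq\|\nabla\log(\nu/\mu)\|_{L^2(\nu)}^2$. Their proof rests on a second-order, Bochner-type formula of Wibisono \cite{Wib25} for the time derivative of $\FI(q_s^\nu\mmid q_s^\mu)$.

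In this note, we prove \eqref{eq:intro} without differentiating any information functional, and without integration by parts, log-Sobolev inequalities, or optimal transport. The OU flow of $\mu$ can be reversed by a stochastic differential equation (SDE) or by an ODE. Two solutions of the SDE that share their noise separate at rate at most $2\theta-1$, and this bounds the gap between the velocity fields of $\mu$ and $\nu$. Two solutions of the ODE separate at rate at most $\theta$, and this bounds the effect of that gap on the maps. The exponent in \eqref{eq:intro} is the sum of the two rates:
\begin{align*}
3\theta-1=\underbrace{(2\theta-1)}_{\text{reverse SDE}}+\underbrace{\theta}_{\text{reverse ODE}}\,.
\end{align*}
The argument is given in Section~\ref{sec:main}. All of its estimates are pointwise until the last step, so it also yields
\begin{align*}
\|\KM{\mu}-\KM{\nu}\|_{L^p(\gamma)}\le\Lambda_\infty\,\|\nabla\log(\nu/\mu)\|_{L^p(\nu)}\,,\qquad 1\le p\le\infty\,;
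\end{align*}
see Theorem~\ref{thm:lp}. In \cite{CPZ25}, the case $p=\infty$ is treated by a separate argument under an additional hypothesis.

\subsubsection*{Notation}

Measures are identified with their Lebesgue densities. For $s>0$, the OU kernel $q_s(\cdot\mid x)$ is the density of $\cN(e^{-s}x,(1-e^{-2s})I)$, and $Q_s$ is the associated semigroup. For a probability measure $\mu$, we set
\begin{align*}
q_s^\mu(y)\deq\int q_s(y\mid x)\,\mu(\mathrm{d}x)\,,\qquad
v_s^\mu\deq\nabla\log\frac{q_s^\mu}{\gamma}\,,\qquad
\mu_{y,s}(\mathrm{d}x)\deq\frac{q_s(y\mid x)}{q_s^\mu(y)}\,\mu(\mathrm{d}x)\,.
\end{align*}
The field $v_s^\mu(y)$ is smooth in $(s,y)\in(0,\infty)\times\R^d$, and $\mu_{y,s}$ is the posterior law of the starting point given the position $y$ at time $s$. The gradient of $f=\nu/\mu$ is taken in the weak sense, and $\nabla\log f\deq\nabla f/f$ on $\{f>0\}$. Recall that $\nabla f=0$ a.e.\ on $\{f=0\}$.

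\section{Background}

\subsection{Kim--Milman flow map}\label{sec:km}

Fix a horizon $T>0$. We recall the two classical reversals of the OU flow.

\paragraph{The reverse ODE.}
The Fokker--Planck equation can be written as $\partial_tq_{T-t}^\mu+\nabla\cdot(q_{T-t}^\mu v_{T-t}^\mu)=0$. Hence the solution of
\begin{align}\label{eq:ode}
\dot X_t=v_{T-t}^\mu(X_t)
\end{align}
satisfies $X_t\sim q_{T-t}^\mu$ if $X_0\sim q_T^\mu$. The map $X_0\mapsto X_T$ is denoted by $\KM{\mu,T}$, and the Kim--Milman map is $\KM{\mu}\deq\lim_{T\to\infty}\KM{\mu,T}$; see \cite{KM12,MS23}.

\paragraph{The reverse SDE.}
Let $\mu$ have a density, and let $B$ be a standard Brownian motion. For every $y\in\R^d$, the equation
\begin{align}\label{eq:sde}
\mathrm{d}U_t^y=\bigl(2v_{T-t}^\mu(U_t^y)-U_t^y\bigr)\dd t+\sqrt2\dd B_t\,,\qquad U_0^y=y\,,
\end{align}
has a solution that is continuous on $[0,T]$ and ends at the posterior:
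\begin{align}\label{eq:posterior}
U_T^y\sim\mu_{y,T}\,.
\end{align}
This is Doob's $h$-transform, or F\"ollmer's process \cite{Fol85,Leh13}. For completeness, here is the usual derivation. Put $F\deq\mu/\gamma$, take an OU process $\mathrm{d}U_t=-U_t\dd t+\sqrt2\dd W_t$ started at $y$, and reweight its law by $F(U_T)/Q_TF(y)$. Since $\gamma(y)\,q_s(x\mid y)=\gamma(x)\,q_s(y\mid x)$, we have $Q_sF=q_s^\mu/\gamma$, and the new law of $U_T$ is $\mu_{y,T}$. The density martingale $M_t=Q_{T-t}F(U_t)/Q_TF(y)$ satisfies $\mathrm{d}M_t=\sqrt2\,M_t\,\langle v_{T-t}^\mu(U_t),\mathrm{d}W_t\rangle$ for $t<T$. By Girsanov's theorem, $U$ solves \eqref{eq:sde} under the new law. Finally, $U-\sqrt2B$ solves an ODE with a locally Lipschitz field on $[0,T)$. So $U$ is a function of $y$ and $B$, and any given Brownian motion can drive it.

\paragraph{Gr\"onwall's inequality.}
We use the following form for both equations. Let $z:[0,T]\to\R^d$ be continuous, and $C^1$ on $[0,T)$. If $\langle z_t,\dot z_t\rangle\le a_{T-t}\,\|z_t\|^2+b_{T-t}\,\|z_t\|$, where $a$ is integrable and $b\ge0$, then
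\begin{align}\label{eq:gronwall}
\|z_T\|\le\exp\Bigl(\int_0^Ta_u\dd u\Bigr)\,\|z_0\|+\int_0^T\exp\Bigl(\int_0^sa_u\dd u\Bigr)\,b_s\dd s\,.
\end{align}
Indeed, $\partial_t\|z_t\|\le a_{T-t}\,\|z_t\|+b_{T-t}$ a.e.; multiply by $\exp(\int_0^{T-t}a_u\dd u)$ and integrate.

\subsection{Related work}

\paragraph{Stability of the Kim--Milman map.}
The proof of \eqref{eq:intro} in \cite{CPZ25} compares the reverse ODEs of $\mu$ and $\nu$ by Gr\"onwall's inequality, and we keep this idea. It has two further ingredients, and we need neither. The first is Wibisono's formula \cite{Wib25}, which is derived assuming enough regularity of both densities to justify the computation. The second is an optimal coupling of $\mu$ and $\nu$, used to initialize the two ODEs. It leaves an error term in $W_2(\mu,\nu)$, which must then be shown to vanish along a subsequence.

Chewi, Eichinger, and Pooladian \cite{CEP26} later proved stability in relative entropy and, up to a logarithm, in $W_2$. For measures with finite second moments, and assuming $\sup_t\int_t^\infty\theta_s\dd s<\infty$, their Theorem 3.3 implies a Fisher information bound with constant $\exp(2\int_0^\infty\theta_s\dd s)$. This can be smaller than $\Lambda_\infty$. Besides the ODE comparison, their proof uses log-Sobolev inequalities for all the $q_s^\mu$ (transferred from $\gamma$ by Lipschitz flow maps), de Bruijn's identity for two evolving measures, and an approximation of $\nu$ based on the $W_2$-continuity of the smoothed relative entropy. To reach \eqref{eq:intro} as stated, that route would need a further step: for $\theta\equiv1/4$, its constant is infinite while $\Lambda_\infty=4$.

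\paragraph{Couplings and gradient estimates.}
The tools we use are known, and our contribution is the observation that they suffice for \eqref{eq:intro}. Deriving a gradient estimate from a synchronous coupling is classical; see \cite{CG14,Kuw10}. Estimate \eqref{eq:commute} below is a form of the gradient bound for the Polchinski semigroup, which Bauerschmidt and Bodineau obtained by a Bakry--\'Emery computation \cite{BB21,BBD24}. Pathwise Gr\"onwall estimates for versions of \eqref{eq:sde} appear in the Brownian transport map of Mikulincer and Shenfeld \cite{MS24} and in the parallel coupling of Klartag and Lehec \cite{KL25}. Starting two flows from the same point is standard in the error analysis of flow matching \cite{BDD24}. Finally, Khudiakova, Maas, and Pedrotti \cite{KMP24} used Langevin dynamics to bound $W_\infty(\mu,\nu)$ by $\|\nabla\log(\nu/\mu)\|_{L^\infty}$ for strongly log-concave $\mu$.

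\section{Main results}\label{sec:main}

Throughout, $\mu$ has a positive continuous density and
\begin{align}\label{eq:theta}\tag{$\Theta$}
\nabla v_s^\mu=I+\nabla^2\log q_s^\mu\preceq\theta_sI\qquad\text{for all }s>0\,.
\end{align}
(In \cite{CPZ25}, this is imposed at $s=0$ as well, so $\log\mu$ is even twice differentiable there.) The function $\theta$ is integrable on bounded intervals, so that we may define
\begin{align*}
c_T\deq\exp\Bigl(\int_0^T(2\theta_u-1)\dd u\Bigr)\,,\qquad
\Lambda_T\deq\int_0^T\exp\Bigl(\int_0^s(3\theta_u-1)\dd u\Bigr)\dd s\,.
\end{align*}
As in \cite{CPZ25}, the existence of the two Kim--Milman maps is a standing assumption. That paper requires $\KM{\mu,T}\to\KM{\mu}$ and $\KM{\nu,T}\to\KM{\nu}$ locally uniformly. Convergence almost everywhere is enough for us.

\subsection{Main computation}

\begin{theorem}[{\cite[Theorem 3.1]{CPZ25}}]\label{thm:main}
If $\mu$ satisfies \eqref{eq:theta} with $\Lambda_\infty<\infty$, then every $\nu$ with $\FI(\nu\mmid\mu)<\infty$ obeys
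\begin{align*}
\|\KM{\mu}-\KM{\nu}\|_{L^2(\gamma)}\le\Lambda_\infty\sqrt{\FI(\nu\mmid\mu)}\,.
\end{align*}
\end{theorem}

We first use the reverse SDE to compare the two velocity fields at each point.

\begin{lemma}\label{lem:velocity}
Suppose that $\mu$ satisfies \eqref{eq:theta}, and that $f\deq\nu/\mu$ has $\nabla\log f\in L^1(\nu)$. Then, for all $T>0$ and $y\in\R^d$,
\begin{align*}
\|v_T^\nu(y)-v_T^\mu(y)\|\le c_T\int\|\nabla\log f\|\dd\nu_{y,T}\,.
\end{align*}
\end{lemma}

\begin{proof}
Solve \eqref{eq:sde} from $y$ and from $y'$ with the same Brownian motion. The noise cancels in $z_t\deq U_t^{y'}-U_t^y$, and \eqref{eq:theta} gives $\langle z_t,\dot z_t\rangle\le(2\theta_{T-t}-1)\,\|z_t\|^2$. By \eqref{eq:gronwall},
\begin{align*}
\|U_T^{y'}-U_T^y\|\le c_T\,\|y'-y\|\qquad\text{almost surely}\,.
\end{align*}
Let $Pg(y)\deq\int g\dd\mu_{y,T}$, which equals $\E\,g(U_T^y)$ by \eqref{eq:posterior}. For $g\in C_c^\infty(\R^d)$, Taylor's formula yields
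\begin{align*}
|Pg(y')-Pg(y)|\le c_T\,\|y'-y\|\;\E\|\nabla g(U_T^y)\|+O(\|y'-y\|^2)\,.
\end{align*}
Letting $y'\to y$, we get
\begin{align}\label{eq:commute}
\|\nabla Pg(y)\|\le c_T\,P(\|\nabla g\|)(y)\,.
\end{align}

This extends to $g=f$. Indeed, $f$ and $\nabla f$ lie in $L^1(\mu)$, so cutting off and mollifying gives $g_n\in C_c^\infty(\R^d)$ with $g_n\to f$ and $\nabla g_n\to\nabla f$ in $L^1(\mu)$. Both sides of \eqref{eq:commute} pass to the limit, because $q_T(y\mid x)$ and $\nabla_yq_T(y\mid x)$ are bounded.

By definition, $Pf=q_T^\nu/q_T^\mu$ and $f\mu_{y,T}=Pf(y)\,\nu_{y,T}$. So the claim is \eqref{eq:commute} for $g=f$, divided by $Pf(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ and $Y$ solve the reverse ODE \eqref{eq:ode} for $\mu$ and for $\nu$ respectively, from the \emph{same} point $X_0=Y_0\sim q_T^\nu$. Then $Y_{T-s}\sim q_s^\nu$. The law of $X$ will play no role. By \eqref{eq:theta}, the difference $z_t\deq X_t-Y_t$ satisfies
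\begin{align*}
\langle z_t,\dot z_t\rangle\le\theta_{T-t}\,\|z_t\|^2+\|(v_{T-t}^\mu-v_{T-t}^\nu)(Y_t)\|\,\|z_t\|\,,\qquad z_0=0\,.
\end{align*}
Hence, by \eqref{eq:gronwall} and Lemma~\ref{lem:velocity},
\begin{align}\label{eq:pathwise}
\|X_T-Y_T\|\le\int_0^T\exp\Bigl(\int_0^s(3\theta_u-1)\dd u\Bigr)\,\Bigl[\int\|\nabla\log f\|\dd\nu_{Y_{T-s},s}\Bigr]\dd s\,.
\end{align}
Averaging the posterior $\nu_{y,s}$ over $y\sim q_s^\nu$ gives back $\nu$. By Jensen's inequality, the term in square brackets therefore has $L^2$ norm at most $\|\nabla\log f\|_{L^2(\nu)}$. Minkowski's inequality then gives
\begin{align*}
\int\|\KM{\mu,T}(y)-\KM{\nu,T}(y)\|^2\,q_T^\nu(y)\dd y=\E\|X_T-Y_T\|^2\le\Lambda_T^2\,\FI(\nu\mmid\mu)\,.
\end{align*}
As $T\to\infty$, we have $q_T^\nu(y)\to\gamma(y)$ for every $y$ by bounded convergence, and Fatou's lemma finishes the proof.
\end{proof}

\begin{remark}
Positivity and continuity of $\mu$ were used only to mollify $f$. If $f$ is locally Lipschitz on $\R^d$, then any density $\mu$ satisfying \eqref{eq:theta} is allowed, including one with compact support. In that case, after the cutoff, the mollifications and their gradients converge boundedly almost everywhere.
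\end{remark}

\section{Extension to stronger metrics}

The exponent $2$ does not appear in \eqref{eq:pathwise}, so we may take other norms of that inequality.

\begin{theorem}\label{thm:lp}
Let $1\le p\le\infty$. If $\mu$ satisfies \eqref{eq:theta} with $\Lambda_\infty<\infty$, then every $\nu$ with $\nabla\log(\nu/\mu)\in L^p(\nu)$ obeys
\begin{align*}
W_p(\mu,\nu)\le\|\KM{\mu}-\KM{\nu}\|_{L^p(\gamma)}\le\Lambda_\infty\,\|\nabla\log(\nu/\mu)\|_{L^p(\nu)}\,.
\end{align*}
\end{theorem}

\begin{proof}
The first inequality holds because the two maps define a coupling of $\mu$ and $\nu$. For the second, when $p<\infty$, apply the inequalities of Jensen, Minkowski, and Fatou to \eqref{eq:pathwise} as above, with $p$ in place of $2$. The case $p=\infty$ follows by letting $p\to\infty$.
\end{proof}

\begin{remark}
The $L^\infty$ bound in \cite[Theorem 4.3]{CPZ25} also assumes log-Sobolev inequalities for all the posteriors $\mu_{y,s}$, and its constant depends on theirs. We do not compare that constant with $\Lambda_\infty$ in general. For both families of examples in \cite{CPZ25}, separate computations gave the same constant in $L^2$ and in $L^\infty$. Theorem~\ref{thm:lp} shows that the first computation already covers every $p$.
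\end{remark}

We spell this out for the first of these families.

\begin{corollary}[Perturbation of strongly log-concave]
Let $\mu\propto\exp(-V+H)$, with $V:\R^d\to\R$ being $\alpha$-strongly convex and $H$ being $L$-Lipschitz. Then Theorem~\ref{thm:lp} applies for every $p\in[1,\infty]$, and
\begin{align*}
\Lambda_\infty\le\frac1\alpha\exp\Bigl(\frac{3L^2}{2\alpha}+\frac{6L}{\sqrt\alpha}\Bigr)\,.
\end{align*}
\end{corollary}

\begin{proof}
We follow \cite[Corollary 3.3]{CPZ25}. Write $r=e^{2s}-1$. Brigati and Pedrotti \cite{BP25} proved \eqref{eq:theta} with
\begin{align*}
\theta_s=\frac{1-\alpha}{1+\alpha r}+\frac{L^2\,(1+r)}{(1+\alpha r)^2}+\frac{2L\,(1+r)}{(1+\alpha r)^{3/2}\sqrt r}\,.
\end{align*}
Since $\mathrm{d}r=2\,(1+r)\dd s$, we obtain
\begin{align*}
\int_0^s\theta_u\dd u\le\frac12\log\frac{1+r}{1+\alpha r}+\frac{L^2}{2\alpha}+\frac{2L}{\sqrt\alpha}\,.
\end{align*}
Insert this in the definition of $\Lambda_\infty$ and use $\frac12\int_0^\infty(1+\alpha r)^{-3/2}\dd r=1/\alpha$.
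\end{proof}

For $L=0$, the constant $1/\alpha$ is optimal for every $p$. Indeed, if $\mu=\cN(0,\alpha^{-1}I)$ and $\nu=\cN(m,\alpha^{-1}I)$, then $W_p(\mu,\nu)=\|m\|$ and $\nabla\log(\nu/\mu)\equiv\alpha m$.

\begin{thebibliography}{99}
\small

\bibitem{BB21}
R.~Bauerschmidt and T.~Bodineau.
Log-Sobolev inequality for the continuum sine-Gordon model.
\emph{Comm. Pure Appl. Math.}, 74, 2021. arXiv:1907.12308.

\bibitem{BBD24}
R.~Bauerschmidt, T.~Bodineau, and B.~Dagallier.
Stochastic dynamics and the Polchinski equation: an introduction.
\emph{Probab. Surv.}, 21, 2024. arXiv:2307.07619.

\bibitem{BDD24}
J.~Benton, G.~Deligiannidis, and A.~Doucet.
Error bounds for flow matching methods.
\emph{Trans. Mach. Learn. Res.}, 2024.

\bibitem{BP25}
G.~Brigati and F.~Pedrotti.
Heat flow, log-concavity, and Lipschitz transport maps.
arXiv:2404.15205, 2024.

\bibitem{CG14}
P.~Cattiaux and A.~Guillin.
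Semi log-concave Markov diffusions.
In \emph{S\'eminaire de Probabilit\'es XLVI}. Springer, 2014.

\bibitem{CEP26}
S.~Chewi, K.~Eichinger, and A.-A.~Pooladian.
Near-Lipschitz stability of the Kim--Milman flow map.
arXiv:2606.23383, 2026.

\bibitem{CPZ25}
S.~Chewi, A.-A.~Pooladian, and M.~S.~Zhang.
Stability of the Kim--Milman flow map.
arXiv:2511.01154, 2025.

\bibitem{Fol85}
H.~F\"ollmer.
An entropy approach to the time reversal of diffusion processes.
In \emph{Stochastic Differential Systems: Filtering and Control}. Springer, 1985.

\bibitem{KMP24}
K.~A.~Khudiakova, J.~Maas, and F.~Pedrotti.
$L^\infty$-optimal transport of anisotropic log-concave measures and exponential convergence in Fisher's infinitesimal model.
arXiv:2402.04151, 2024.

\bibitem{KM12}
Y.-H.~Kim and E.~Milman.
A generalization of Caffarelli's contraction theorem via (reverse) heat flow.
\emph{Math. Ann.}, 354:827--862, 2012.

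\bibitem{KL25}
B.~Klartag and J.~Lehec.
Thin-shell bounds via parallel coupling.
arXiv:2507.15495, 2025.

\bibitem{Kuw10}
K.~Kuwada.
Duality on gradient estimates and Wasserstein controls.
\emph{J. Funct. Anal.}, 258, 2010.

\bibitem{Leh13}
J.~Lehec.
Representation formula for the entropy and functional inequalities.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49(3):885--899, 2013.

\bibitem{MS23}
D.~Mikulincer and Y.~Shenfeld.
On the Lipschitz properties of transportation along heat flows.
In \emph{Geometric Aspects of Functional Analysis}. Springer, 2023. arXiv:2201.01382.

\bibitem{MS24}
D.~Mikulincer and Y.~Shenfeld.
The Brownian transport map.
\emph{Probab. Theory Related Fields}, 190, 2024.

\bibitem{Song21}
Y.~Song, J.~Sohl-Dickstein, D.~P.~Kingma, A.~Kumar, S.~Ermon, and B.~Poole.
Score-based generative modeling through stochastic differential equations.
In \emph{International Conference on Learning Representations}, 2021.

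\bibitem{Wib25}
A.~Wibisono.
Mixing time of the proximal sampler in relative Fisher information via strong data processing inequality.
In \emph{Conference on Learning Theory}, 2025. arXiv:2502.05623.

\end{thebibliography}

\end{document}
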